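# Impurity Spin Closing a t-J Chain: Ground State Spin in the Presence of Frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity spin coupled to both ends of a t-J chain, in cases where the resulting ring is frustrated and the Marshall sign rule fails.

(1) For a spin-1 impurity with antiferromagnetic couplings and an even number of electrons, the lowest singlet is unique and lies strictly below every level with $S\ge2$. The same is true for a spin-1/2 impurity with couplings of opposite signs and an odd number of electrons. The ground state spin is thus 0 or 1, and both values occur. This holds for any number of holes, any coupling strengths and any density interaction.

(2) For a spin-1/2 impurity with antiferromagnetic couplings and an even number of electrons, we prove $E(1/2)<E(3/2)<\cdots$. This holds for arbitrary couplings without holes, and for sufficiently weak exchange with holes.

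(3) The last restriction cannot be dropped in general: with holes, a density interaction can force ground state spin 3/2.

---

A Ni ion substituted into a cuprate blocks the motion of the carriers and interacts with them by exchange. Poilblanc, Scalapino and Hanke described it by a localized spin in a t-J host, replacing the spin 1 of Ni by a spin 1/2 [1]. Wang and Gruber obtained exact results for this model [2]. In one dimension, with an odd number of electrons and equal couplings on the two sides of the impurity, they showed that the ground state multiplet is unique. Its spin is 0 for antiferromagnetic coupling and 1 for ferromagnetic coupling.

Their proof, like those of Lieb and Mattis [3] and of Xiang and d'Ambrumenil [4], needs a sign rule in the $S^z$ basis. No such rule exists if the electron number is changed by one, or if the sign of one impurity bond is reversed. Little is known rigorously about such frustrated rings. Reflection positivity gives singlet ground states when a mirror plane cuts only bonds [5], which is not the situation here. For uniform odd Heisenberg rings, rules for the ground state quantum numbers have been inferred from numerical and Bethe ansatz results [6] and from semiclassical arguments [7]. These do not treat impurities or holes. Below we prove theorems for the frustrated impurity ring, including the physical impurity spin 1.

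The impurity $\vec S_f$ sits at site 0 of a ring of $L$ sites. There are $N$ electrons on the sites $1,\dots,L-1$, with $2\le N\le L-1$. The Hamiltonian is

$$
\begin{aligned}
H=P_G\Big\{&-\sum_{x=1}^{L-2}\sum_\sigma t_x\,(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.})
+\sum_{x=1}^{L-2}J_x\big(\vec S_x\cdot\vec S_{x+1}-\tfrac14n_xn_{x+1}\big)\\
&+J_1'\big(\vec S_f\cdot\vec S_1-\tfrac14n_1\big)+J_2'\big(\vec S_f\cdot\vec S_{L-1}-\tfrac14n_{L-1}\big)+V\Big\}P_G .
\end{aligned}\tag{1}
$$

Here $P_G$ excludes double occupancy, $t_x>0$, $J_x>0$, and $V$ is any real function of the occupation numbers. The signs of the $t_x$ could be changed by a gauge transformation. The model of Ref. [2] has $S_f=1/2$, uniform couplings, $J_1'=J_2'$ and $V=0$. We write $E(S)$ for the lowest energy with total spin $S$, and $S_G$ for the spin of a ground state.

The electrons cannot pass one another. We therefore label the states $c^\dagger_{x_1\sigma_1}\cdots c^\dagger_{x_N\sigma_N}|0\rangle$ by the positions $\mathbf x=(x_1<\dots<x_N)$, and let $\vec s_j$ be the spin of the $j$-th electron. Then

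$$
H=T+V+K_0\big(\vec S_f\cdot\vec s_1-\tfrac14\big)+\sum_{j=1}^{N-1}K_j\big(\vec s_j\cdot\vec s_{j+1}-\tfrac14\big)+K_N\big(\vec S_f\cdot\vec s_N-\tfrac14\big), \tag{2}
$$

$$
K_0=J_1'\,\delta_{x_1,1},\qquad K_j=J_{x_j}\,\delta_{x_{j+1},\,x_j+1},\qquad K_N=J_2'\,\delta_{x_N,L-1}.
$$

The hopping $T$ acts only on $\mathbf x$. Its matrix elements are non-positive and connect all configurations.

The spins form a ring of $N+1$ bonds. If the number of antiferromagnetic bonds is even, or if the ring is cut open, the argument of Refs. [2–4] applies for every $V$. It gives a unique ground state multiplet, whose spin is the difference of the two sublattice spins. Our subject is the other case.

We shall use the Perron-Frobenius theorem in the following form. If the off-diagonal elements of a real symmetric matrix are non-positive and connect all basis vectors, then its lowest eigenvalue is simple and has a strictly positive eigenvector.

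We begin with the result that holds without any restriction on the doping or on the size of the couplings.

**(A)** *Suppose that either (a) $S_f=1$, $N$ is even and $J_1',J_2'>0$, or (b) $S_f=1/2$, $N$ is odd, $J_1'>0$ and $J_2'$ is any real number. Then the lowest singlet is nondegenerate, and*

$$
E(0)<E(S)\qquad\text{for all }S\ge2. \tag{3}
$$

*In particular, every ground state has spin 0 or 1.*

The basis we use is the four-state Potts representation of the Heisenberg chain [8], which is closely related to the hidden $Z_2\times Z_2$ symmetry of Ref. [9]. Kennedy used that symmetry for a Perron-Frobenius argument in open spin-1 chains [10]. The new point is that on a ring it removes the frustration of (2) in one symmetry sector, even with mobile holes, and that this sector contains every integer spin except $S=1$.

In both cases we work with a ring of $2p\ge4$ spins 1/2, numbered $0,\dots,2p-1$, where spins $1,\dots,N$ are the electrons. In case (b), $2p=N+1$ and spin 0 is the impurity. In case (a), $2p=N+2$ and the impurity is the triplet subspace of the spins $2p-1$ and 0. We call the pairs $(2a,2a+1)$ *links* and the pairs $(2a+1,2a+2)$ *dimers*, with $a$ taken modulo $p$. Dimer $a$ joins link $a$ to link $a+1$.

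Let $G=Z_2\times Z_2=\{0,x,y,z\}$, written additively. Put $q_0=1$, and $q_h=i\tau^h$ for $h=x,y,z$, where the $\tau^h$ are the Pauli matrices. Let $R_a(h)=q_h\otimes q_h$ act on link $a$. Since $q_hq_{h'}=\pm q_{h+h'}$, we have $R_a(h)R_a(h')=R_a(h+h')$. The singlet projector on the link is

$$
P_a=\tfrac14-\vec s_{2a}\cdot\vec s_{2a+1}=\tfrac14\sum_{h\in G}R_a(h). \tag{4}
$$

Let $\Phi_0$ be the product of singlets on all dimers. For $g=(g_0,\dots,g_{p-1})\in G^p$ define

$$
\Phi(g)=\prod_aR_a(g_a)\,\Phi_0 . \tag{5}
$$

The operators $U_h=\prod_aR_a(h)$, $h\ne0$, are the global rotations by $\pi$ about the three axes. They fix $\Phi_0$, and hence every $\Phi(g)$. So $\Phi(g)$ depends only on the class of $g$ modulo a common shift of all its entries.

In $\Phi(g)$, dimer $a$ is in the state $\pm(q_{g_a+g_{a+1}}\otimes1)|\text{singlet}\rangle$. This is one of four orthonormal states, and it is the singlet exactly when $g_a=g_{a+1}$. The $4^{p-1}$ classes therefore give orthonormal vectors. They form a basis of the subspace $\mathcal K$ fixed by all $U_h$, because $\dim\mathcal K=\frac14\sum_h\operatorname{Tr}U_h=4^{p-1}$.

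In this basis the singlet projector on dimer $a$ is the diagonal matrix $\delta_{g_a,g_{a+1}}$. By (4), $P_a$ averages over the four values of $g_a$, so its matrix elements are non-negative. In case (b), the restriction of (2) to $\mathcal K$ is

$$
H=T+V-\sum_aK_{2a}P_a-\sum_aK_{2a+1}\,\delta_{g_a,g_{a+1}} . \tag{6}
$$

All $K_{2a}$ are non-negative. The coupling $J_2'$, which may be ferromagnetic, appears only on the diagonal.

In case (a), the projector $\Pi=1-\delta_{g_{p-1},g_0}$ onto the impurity triplet is diagonal. The physical part of $\mathcal K$ is spanned by the $\Phi(g)$ with $g_{p-1}\ne g_0$. On the triplet, $\Pi\,\vec s_0\,\Pi=\Pi\,\vec s_{2p-1}\,\Pi=\vec S_f/2$. Hence

$$
\vec S_f\cdot\vec s_1=\Pi\big(\tfrac12-2P_0\big)\Pi,\qquad
\vec S_f\cdot\vec s_N=\Pi\big(\tfrac12-2P_{p-1}\big)\Pi . \tag{7}
$$

The other bonds are as in (6). Thus in both cases all off-diagonal elements of $H$ in the basis $|\mathbf x\rangle\otimes\Phi(g)$ are non-positive.

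These elements connect the basis. At fixed $g$, the hopping reaches every $\mathbf x$. For each link there is an $\mathbf x$ at which its coupling is positive, and there the entry $g_a$ can be changed. The constraint $g_{p-1}\neq g_0$ is no obstacle, since ordered pairs of distinct elements of a four-element set are connected by changes of one entry at a time.

The lowest state $\Psi$ in this sector is therefore unique and strictly positive. Since $\vec S^{\,2}$ commutes with $H$ and with the $U_h$, the state $\Psi$ has a definite spin. Consider the trial state

$$
|\mathbf x\rangle\otimes\Pi P_0\Phi_0 ,
$$

with any $\mathbf x$, and with $\Pi=1$ in case (b). It is a singlet, it is nonzero, and its coefficients are non-negative. It overlaps with $\Psi$, so $\Psi$ is a singlet.

It remains to see which multiplets meet $\mathcal K$. A rotation by $\pi$ has trace $(-1)^S$ on a multiplet of integer spin $S$. The number of independent vectors of the multiplet fixed by all $U_h$ is therefore

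$$
\tfrac14\big[\,2S+1+3(-1)^S\big]. \tag{8}
$$

This is positive for every $S\ne1$. Every other singlet, and every multiplet with $S\ge2$, thus has a representative in the sector in which $\Psi$ is the unique lowest state. This proves (A).

The alternative between 0 and 1 cannot be sharpened. In case (a) with small $J_1',J_2'$, the chain is in its unique singlet ground state and the impurity is almost free, so $S_G=1$. For $J_1'=J_2'\to\infty$, both neighbors of the impurity are occupied and form a singlet with it. The remaining $N-2$ electrons form an open chain with a singlet ground state, so $S_G=0$. In case (b) with $J_2'<0$, the open-chain theorem gives $S_G=0$ for small $|J_2'|$ and $S_G=1$ for small $J_1'$.

Together with its mirror image and the unfrustrated case, (b) shows that for a spin-1/2 impurity and odd $N$, one has $S_G\le1$ for all nonzero impurity couplings of either sign.

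We turn next to a spin-1/2 impurity with an even number of electrons. The ring now contains an odd number of spins, and the basis (5) is not available.

**(B)** *Let $S_f=1/2$, $N$ even and $J_1',J_2'>0$. If there are no holes, then*

$$
E(\tfrac12)<E(\tfrac32)<\dots<E\big(\tfrac{N+1}2\big), \tag{9}
$$

*and for each $S$ at most two multiplets of spin $S$ have energy $E(S)$. With any number of holes, the same holds when all $J_x$, $J_1'$, $J_2'$ are multiplied by a sufficiently small $\epsilon>0$.*

The threshold for $\epsilon$ may depend on $L$, $N$ and the other parameters. The proof uses two copies of the system, in the spirit of Ginibre's duplicated variables [11], but applied to Jordan-Wigner fermions.

Without holes, (2) is, up to a constant,

$$
h=\sum_{j=1}^{\ell}K_j\big(\vec s_j\cdot\vec s_{j+1}-\tfrac14\big),\qquad \ell=N+1\text{ odd},\quad K_j>0,
$$

where we have renumbered the spins and $\vec s_{\ell+1}=\vec s_1$. Multiply the basis vector with down spins on a set $A$ by $(-1)^{\sum_{j\in A}j}$. The off-diagonal elements become $-K_j/2$, except on the bond $(\ell,1)$, where they remain $+K_\ell/2$. Let $h^+$ be the matrix with this last sign reversed.

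In the sector with $M$ down spins, let $e_1(M)\le e_2(M)\le\cdots$ be the eigenvalues of $h$, and let $e^+(M)$ be the lowest eigenvalue of $h^+$. Taking absolute values of a wavefunction, and reversing all spins, give respectively

$$
e^+(M)\le e_1(M),\qquad e^+(M)=e^+(\ell-M). \tag{10}
$$

We shall show that, for $1\le M\le\ell-1$,

$$
e_1(M)+e_2(M)<e^+(M-1)+e^+(M+1),\qquad e_2(M)<e_3(M). \tag{11}
$$

Fix $M$, and introduce spinless fermions $c_j$ with $m_j=c_j^\dagger c_j$ and the Hamiltonian

$$
F=\sum_{j=1}^{\ell}K_j\Big[-\tfrac12\eta_j\big(c_j^\dagger c_{j+1}+\text{h.c.}\big)+m_jm_{j+1}-\tfrac12(m_j+m_{j+1})\Big]. \tag{12}
$$

Here $\eta_j=1$ for $j<\ell$, and $\eta_\ell=(-1)^M$. With $m$ fermions, a hop across $(\ell,1)$ carries the extra sign $(-1)^{m-1}$. Hence $F$ equals $h$ for $m=M$, and equals $h^+$ for $m=M\pm1$.

Take a second copy $F'$, with fermions $d_j$ and occupation numbers $m_j'$, and let $D=F+F'$. Define new fermions by

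$$
c_j=\frac{a_j+ib_j}{\sqrt2},\qquad d_j=\frac{a_j-ib_j}{\sqrt2}.
$$

The quadratic terms of $D$ have the same form in $a,b$ as in $c,d$. Put $\nu_j=a_j^\dagger a_j+b_j^\dagger b_j$. From $m_j-m_j'=i(a_j^\dagger b_j-b_j^\dagger a_j)$ we obtain, for $j<k$,

$$
m_jm_k+m_j'm_k'=\tfrac12\nu_j\nu_k-\tfrac12\Big[(a_j^\dagger a_k^\dagger)(b_kb_j)+(a_j^\dagger a_k)(b_k^\dagger b_j)+\text{h.c.}\Big]. \tag{13}
$$

We use the basis $|A,B\rangle=a_A^\dagger b_B^\dagger|0\rangle$, where each product is in increasing order of the sites. Let $\mathcal G$ be the subspace with

$$
|A|+|B|=2M,\qquad |A|\equiv|B|\equiv M+1\pmod 2 .
$$

It is invariant under $D$.

On a bond $(j,j+1)$ with $j<\ell$, the hopping operators and the bilinears in (13) have non-negative matrix elements. On the bond $(1,\ell)$, a single hop has the sign $\eta_\ell(-1)^{|A|-1}$ or $\eta_\ell(-1)^{|B|-1}$, and both equal $+1$. Each quartic term in the bracket has the sign $(-1)^{|A|+|B|}=+1$. So all off-diagonal elements of $D$ on $\mathcal G$ are non-positive.

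The hops connect all $(A,B)$ of given sizes, and the pair transfer in (13) connects successive allowed sizes. Hence $D$ has a unique and strictly positive ground state $\Omega$ in $\mathcal G$.

We now identify $\Omega$ in terms of the original copies. The operator $(-1)^{|B|}$ interchanges $c$ and $d$. On states with $M$ fermions in each copy, it equals $(-1)^M$ times the exchange of the two tensor factors. Writing $\mathcal H_m$ for the $m$-fermion space of one copy, we therefore have the $D$-invariant decomposition

$$
\mathcal G\simeq\Lambda^2\mathcal H_M\ \oplus\ \bigoplus_{r\ge1}\mathcal H_{M+r}\otimes\mathcal H_{M-r}, \tag{14}
$$

where $\Lambda^2$ denotes the antisymmetric tensors. Being unique, $\Omega$ lies in a single summand.

Take $I=\{3,\dots,M+1\}$, which is empty for $M=1$, and the trial state

$$
\big(c_1^\dagger d_2^\dagger+d_1^\dagger c_2^\dagger\big)\prod_{j\in I}c_j^\dagger d_j^\dagger\,|0\rangle
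\ \propto\ |\{1,2\}\cup I,\,I\rangle+|I,\,\{1,2\}\cup I\rangle . \tag{15}
$$

Here we used $c_1^\dagger d_2^\dagger+d_1^\dagger c_2^\dagger=a_1^\dagger a_2^\dagger+b_1^\dagger b_2^\dagger$ and $c_j^\dagger d_j^\dagger=ia_j^\dagger b_j^\dagger$. The left side has $M$ fermions in each copy. The right side lies in $\mathcal G$ and overlaps with $\Omega$. Thus $\Omega\in\Lambda^2\mathcal H_M$, and its energy is $e_1(M)+e_2(M)$.

This energy is strictly below the minimum in the summand $r=1$, and strictly below $e_1(M)+e_3(M)$. These are the two inequalities (11).

By (10) and (11), $e^+$ is strictly convex and symmetric about $\ell/2$. It is therefore non-increasing for $M\le(\ell+1)/2$. For $1\le M\le(\ell-1)/2$ it follows that

$$
2e_1(M)<e^+(M-1)+e^+(M+1)\le2e^+(M-1)\le2e_1(M-1). \tag{16}
$$

The sector $M$ contains one state from each multiplet with $S\ge\ell/2-M$. So (16) gives $e_1(M)=E(\ell/2-M)$ and the ordering (9). The inequality $e_2<e_3$ bounds the degeneracy. The bound of two multiplets is attained by the uniform triangle.

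With holes we use the factorization of spin and charge at weak exchange [12]. The operator $T+V$ has a unique, strictly positive ground state $\phi(\mathbf x)$. To first order in $\epsilon$, the spins are governed by $h$ with the couplings $\sum_{\mathbf x}\phi(\mathbf x)^2K_j(\mathbf x)$. These are all positive. They are not uniform even for a uniform host, which is why arbitrary $K_j$ were needed above. The strict inequalities and the degeneracy bound for $h$ persist for small $\epsilon$, by finite-dimensional perturbation theory in each spin sector. This proves (B).

One may ask whether (B), like (A) and the theorem for odd $N$, holds for all couplings and all $V$. It does not.

**(C)** *Let $S_f=1/2$, $N=4$, $L=31$, $t_x=1$ and $J_x=J_1'=J_2'=J$. For every sufficiently large $J$ there is a $V$ for which the ground state is a unique multiplet with $S_G=3/2$.*

The mechanism is a ring exchange of three spins, which favors ferromagnetism as in Thouless's rule [13]. Here the exchange is produced by a singlet that travels twice around the ring.

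Number the impurity 0, and let $Q_b$ be the singlet projector on the spins $b$ and $b+1$ modulo 5. Then $H=T+V-J\sum_b\chi_bQ_b$, with $\chi_b=K_b/J\in\{0,1\}$. We call bond $b$ active at $\mathbf x$ if $\chi_b(\mathbf x)=1$.

We construct a closed path $\Gamma$ of configurations, made of two laps. In the first lap $(u,v,w)=(6,14,22)$ and $(u',v',w')=(10,18,26)$. In the second lap the two triples are interchanged. Each lap consists of an outward half and a return half, in which one electron moves at a time, one site per step:

$$
\begin{aligned}
(1,u,v,w)&\to(u{-}1,u,v,w)\to(u{-}1,v{-}1,v,w)\\
&\to(u{-}1,v{-}1,w{-}1,w)\to(u{-}1,v{-}1,w{-}1,30),\\[4pt]
(u{-}1,v{-}1,w{-}1,30)&\to(2,v{-}1,w{-}1,30)\to(2,u',w{-}1,30)\to(2,u',v',30)\\
&\to(2,u',v',29)\to(1,u',v',29)\to(1,u',v',w').
\end{aligned}\tag{17}
$$

At most one bond is active at each point of $\Gamma$. Apart from repetitions and inactive stretches, the active bonds occur in the order $0,1,2,3,4,0,1,2,3,4$.

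Only consecutive points of $\Gamma$ are joined by a hop. Within one half this is clear, because each half is monotone in all coordinates. The two outward halves always differ by at least 3 in $x_1$, $x_2$ or $x_4$. The two return halves always differ by at least 4 in $x_2$ or $x_3$. Finally, a return half has $x_1\le2$ after its first move and $x_4\ge29$ before its last move. It can therefore approach an outward half only during those two moves, and comparing $x_1$ and $x_2$ shows that this happens only at the junctions.

Choose $V=(J-3)\sum_b\chi_b$ on $\Gamma$, and $V=J(1+\sum_b\chi_b)$ elsewhere. Let $\chi$ be the indicator of the active points of $\Gamma$. Then

$$
H=T-3\chi+JY,\qquad Y=\sum_b\chi_b(1-Q_b)+\mathbf 1_{\mathbf x\notin\Gamma}\ \ge0 .
$$

As $J\to\infty$, the eigenvalues that stay bounded converge, in each spin sector, to those of the compression $H_\infty$ of $T-3\chi$ to $\ker Y$. States in $\ker Y$ live on $\Gamma$ and carry a singlet on the active bond. It suffices to prove the claim for $H_\infty$.

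The lowest spin-3/2 energy $E_0$ of $H_\infty$ is at most $-3$, as one sees from a state supported on one active point. The inactive stretches of $\Gamma$ are open paths, whose spectra lie above $-2$. In particular, all spin-5/2 levels lie above $-2$.

We eliminate the inactive stretches from $H_\infty-E_0$ by a Schur complement. At the energy $E_0$ their Green functions are positive and independent of spin. The result is an operator on the cycle of active points. Its diagonal blocks are scalars. Its blocks between successive active points, with active bonds $b$ and $b'$, are negative multiples of $Q_{b'}Q_b$, where $b'$ is $b$ or $b+1$.

Identify the range of $Q_b$ with the space of the three remaining spins, in the order $b+2,b+3,b+4$. For the normalized singlet $|\mathrm s\rangle$ and any one-spin state $\xi$,

$$
Q_{b+1}\big(|\mathrm s\rangle_{b,b+1}\otimes\xi_{b+2}\big)=-\tfrac12\,\xi_b\otimes|\mathrm s\rangle_{b+1,b+2}. \tag{18}
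$$

So $Q_{b+1}Q_b$ acts as $-C/2$, where $C$ permutes the three spins cyclically. The product of the unitary factors around $\Gamma$ is $(-C)^{10}=C$. This is 1 on spin 3/2, and has the eigenvalues $e^{\pm2\pi i/3}$ on the two spin-1/2 multiplets.

The Schur complement thus reduces to one scalar hopping matrix on a cycle. This matrix has flux 0 for $S=3/2$, and flux $\pm2\pi/3$ for $S=1/2$. At flux 0 it is positive semidefinite with a simple zero eigenvalue, by the definition of $E_0$ and the Perron-Frobenius theorem.

A nontrivial flux strictly raises the lowest eigenvalue. Indeed, equality with the energy of the absolute value of the wavefunction would require the phases to cancel on every edge of the cycle. Hence $H_\infty-E_0$ is positive definite for $S=1/2$, and (C) follows.

In summary, we have obtained the ground state spin of the impurity ring in several frustrated cases. For an antiferromagnetically coupled spin-1 impurity with even $N$, and for a spin-1/2 impurity with one ferromagnetic bond and odd $N$, it is 0 or 1 at every doping and every coupling. For an antiferromagnetically coupled spin-1/2 impurity with even $N$, it is 1/2 without holes or at weak exchange, while a density interaction can raise it to 3/2.

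Two cases with even $N$ and $S_f=1/2$ are not settled here. The first is the doped uniform model with $V=0$ at general $J/t$. By (C), no argument that is insensitive to $V$ can decide it. The second is that of two ferromagnetic impurity bonds. There $S_G$ must depend on the couplings, since for two electrons without holes it changes from 1/2 to 3/2 at $J_1'=J_2'=-2J$.

---

[1] D. Poilblanc, D. J. Scalapino and W. Hanke, Phys. Rev. B **50**, 13020 (1994).

[2] D. F. Wang and C. Gruber, arXiv:cond-mat/9408049.

[3] E. H. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962); J. Math. Phys. **3**, 749 (1962).

[4] T. Xiang and N. d'Ambrumenil, Phys. Rev. B **46**, 599 (1992).

[5] E. H. Lieb and P. Schupp, arXiv:math-ph/9910037.

[6] K. Bärwinkel, H.-J. Schmidt and J. Schnack, arXiv:cond-mat/9910426; K. Bärwinkel *et al.*, arXiv:cond-mat/0303386.

[7] N. Read and H. Saleur, arXiv:2606.07041.

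[8] H. N. V. Temperley and E. H. Lieb, Proc. R. Soc. London A **322**, 251 (1971); M. Kohmoto, M. den Nijs and L. P. Kadanoff, Phys. Rev. B **24**, 5229 (1981).

[9] T. Kennedy and H. Tasaki, Phys. Rev. B **45**, 304 (1992); M. Kohmoto and H. Tasaki, Phys. Rev. B **46**, 3486 (1992); S. Takada, J. Phys. Soc. Jpn. **61**, 428 (1992).

[10] T. Kennedy, J. Phys.: Condens. Matter **6**, 8015 (1994).

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[12] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[13] D. J. Thouless, Proc. Phys. Soc. London **86**, 893 (1965).
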